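\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[bookmarks]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Rc}{\mathcal{R}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ent}{Ent}

\title[Poincar\'e inequality and Lipschitz transport]{Poincar\'e inequality and Lipschitz transport on subanalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
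\keywords{Poincar\'e inequality, subanalytic sets, Lipschitz transport, isoperimetric dimension, Lipschitz stratifications}
\subjclass[2020]{26D10, 32B20, 46E35, 49Q22}

\begin{document}

\begin{abstract}
Let $M$ be a bounded connected subanalytic manifold, for instance a subanalytic domain with singular boundary, and let $\nu$ be its isoperimetric dimension. We prove that, for every integer $N>\nu$, the normalized volume of $M$ is the image of the Lebesgue measure of the $N$-dimensional cube under a Lipschitz mapping that pulls back Sobolev functions. Poincar\'e inequality on $M$ is thus inherited from the cube, with a constant independent of $p$. The condition on $N$ is optimal: there is no such mapping if $N<\nu$, and there may be none if $N=\nu$.
\end{abstract}
\maketitle

\section{Introduction}
Poincar\'e inequality fails on some bounded domains, but it cannot be destroyed by singularities that are defined by analytic functions. Indeed, A. Valette and G. Valette \cite{vv} showed that if $M$ is a bounded connected subanalytic open subset of $\R^n$ and $p\in[1,\infty)$ then
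\begin{equation}\label{poinc}
\|u-u_M\|_p\le C\|\nabla u\|_p\quad\mbox{for all }u\in W^{1,p}(M),\qquad u_M:=\frac1{|M|}\int_Mu .
\end{equation}
G. Valette then proved that $W^{1,p}(M)$ embeds compactly in $L^{p+\ep}(M)$, for some $\ep>0$, on every bounded subanalytic manifold \cite{v1}, and recently obtained Sobolev embeddings for subanalytic measures \cite{v2}. Related inequalities can be found in \cite{bos,vv2}.

In this article we prove that (\ref{poinc}) comes from a stronger, geometric, property: {\em $M$ is a measure preserving Lipschitz image of a cube}. Cusps force the cube to have a larger dimension than $M$, and we find out how large it has to be. Let $M\subset \R^n$ be a bounded connected subanalytic manifold of dimension $m\ge2$. For $s>1$, consider the inequality
\begin{equation}\tag{$S_s$}
\|u-u_M\|_{s/(s-1)}\le C\|\nabla u\|_1\quad\mbox{for all }u\in W^{1,1}(M),
\end{equation}
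which can hold only if $s\ge m$. The {\bf isoperimetric dimension} $\nu(M)$ is the infimum of the numbers $s$ for which it holds. Our main result (Theorem \ref{main}) is that {\em for every integer $N>\nu(M)$ there is a Lipschitz mapping $T:(0,1)^N\to\overline M$ that sends the Lebesgue measure to the normalized volume of $M$, and such that $T^{-1}(\overline M\setminus M)$ has zero $(N-1)$-dimensional measure.} The volume may be multiplied by any measurable density bounded away from zero and infinity.

The function $u\circ T$ then has the same distribution as $u$, and its gradient is pointwise dominated by that of $u$. The Poincar\'e and Sobolev inequalities of the cube therefore all pass to $M$ through one and the same mapping (see Corollary \ref{cor_poinc}). The existence of $T$ is not a formal consequence of these inequalities: there is a non subanalytic plane domain that satisfies $(S_2)$ and is not a measure preserving Lipschitz image of any cube (Example \ref{exa_fence}). Our proof does not use (\ref{poinc}), and shows anew that $\nu(M)$ is finite.

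No such $T$ exists if $N<\nu(M)$. When $\nu(M)$ is an integer, the value $N=\nu(M)$ is possible for some semi-algebraic domains and impossible for others (Examples \ref{exa_cusp} and \ref{exa_log}), so that the theorem is the best possible in terms of $\nu(M)$. We do not know whether, for the normalized volume, $(S_N)$ is the only obstruction at this critical value.

Deducing inequalities from a Lipschitz transport is a well-known method, notably since Caffarelli's contraction theorem \cite{caf}. In dimension one, such a transport is characterized by an isoperimetric inequality \cite{bh}. In higher dimension it is usually obtained under convexity assumptions, or for perturbations of convex situations \cite{fms}. Our mapping is instead defined on nested cubical shells, an idea that goes back to Kaufman \cite{kau} (see also \cite{ht}). Kaufman's mapping collapses the shells to arcs, whereas we have to spread their mass over $M$. As in \cite{vv}, the main task is thus to construct homotopies that do not concentrate the measure. We obtain them from the vector fields of a Lipschitz stratification.

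Section \ref{sect_sub} gathers what we need from subanalytic geometry, and Section \ref{sect_lem} contains the geometric lemmas. The main theorem is stated and proved in Section \ref{sect_main}, which ends with the corollaries and examples.

We write $B(x,r)$ for the Euclidean ball, $d$ for the Euclidean distance, $\Ha^k$ for the Hausdorff measure, and $\Leb$ for the Lebesgue measure of a unit cube. We set $\pa M:=\overline M\setminus M$ and $|E|:=\Ha^m(E)$ for $E\subset M$. Manifolds are $\mathcal C^\infty$ submanifolds of $\R^n$. The notation $f\lesssim g$ means $f\le Cg$, where $C$ may depend on $M$ and on the exponents that have been fixed, but not on points or scales, and $f\sim g$ means $f\lesssim g\lesssim f$.

\section{Subanalytic sets}\label{sect_sub}
Our references for this section are \cite{bm,dm,yc}.

\begin{dfn}
A subset of $\R^n$ is {\bf semi-analytic} if, near each point of $\R^n$, it is a finite Boolean combination of sets $\{f>0\}$ with $f$ analytic. It is {\bf subanalytic} if, near each point of $\R^n$, it is a linear projection of a bounded semi-analytic set. We call {\bf definable} the sets that are subanalytic in the projective space, as well as the mappings and the families whose graph is such a set.
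\end{dfn}

Bounded subanalytic sets are definable, and the definable sets form a polynomially bounded o-minimal structure. Besides monotonicity and definable choice, we shall use the following standard facts.
\begin{enumerate}
\item[(F1)] A positive definable function on $(0,\ep)$ is asymptotic at $0$ to $ct^\alpha$, for some $c>0$ and $\alpha\in\R$.
\item[(F2)] If $(A_t)$ is a definable family of bounded sets, the connected components of the $A_t$ form a definable family, and their number is bounded independently of $t$. Two points of one component of $A_t$ can be joined in it by an arc of length at most $C\diam A_t$, with $C$ independent of $t$.
\item[(F3)] If $A$ is definable and $\dim A\le k$ then, for all $x$ and $0<r\le R$, the set $A\cap B(x,R)$ can be covered by $C(R/r)^k$ balls of radius $r$.
\end{enumerate}
Fact (F2) comes from Hardt's triviality theorem and the Cauchy--Crofton formula. For (F3), see \cite[Chapter 5]{yc}. As $\dim\pa M<m$, (F3) gives
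\begin{equation}\label{vol}
|M\cap B(x,r)|\lesssim r^m\qquad\mbox{and}\qquad|\{x\in M:d(x,\pa M)<r\}|\lesssim r .
\end{equation}

Lipschitz stratifications were introduced by Mostowski \cite{mos}, and constructed for subanalytic sets by Parusi\'nski \cite[Theorem 1.4]{p2}. We need them in the following form.

\begin{thm}[Lipschitz stratification]\label{strat}
Let $Y\subset X$ be compact subanalytic sets, with $\dim X=m$, and assume that $X$ has an isolated point. There are compact subanalytic sets $\emptyset\ne X^0\subset\dots\subset X^m=X$, with $X^0$ finite, such that:
\begin{enumerate}[(i)]
\item Each $X^k\setminus X^{k-1}$ is empty or a $k$-dimensional manifold. Its connected components are called strata. They satisfy Whitney's conditions $(a)$ and $(b)$, and $Y$ is a union of strata.
\item There is $A\ge1$ such that, for every $k\ge1$, $q\in X^k\setminus X^{k-1}$, and every vector $e$ tangent at $q$ to its stratum, there is a vector field $w$ on $X$, tangent to the strata, with $w(q)=e$ and $\Lip w\le A|e|/d(q,X^{k-1})$.
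\end{enumerate}
\end{thm}

Assertion (ii) is the extension property that characterizes Lipschitz stratifications \cite[Proposition 1.5]{p1}, \cite{p2}, applied skeleton after skeleton to the field equal to $e$ at $q$ and to $0$ on $X^{k-1}$. It implies Verdier's condition $(w)$, hence Whitney's conditions \cite{ver}.

\begin{rem}
Lipschitz stratifications exist in every polynomially bounded o-minimal structure on the real field \cite[Theorem 2.6]{nv}, and strata of class $\mathcal C^2$ suffice below. Our results therefore hold in these structures, with the same proofs.
\end{rem}

\section{Boxes and arcs}\label{sect_lem}
From now on $M$ is a bounded connected subanalytic manifold of dimension $m\ge2$. Let $Y$ be the union of $\pa M$ and a point outside $\overline M$, let $X:=M\cup Y$, and apply Theorem \ref{strat}. After a homothety, $\diam X<1$. Put $d_Y:=d(\cdot,Y)$.

Let $\Pi_y$ be the orthogonal projection onto $T_yM$. The Lipschitz constant of $y\mapsto\Pi_y$ on the compact set $M\cap\{d_Y\ge\tau\}$ is a definable function of $\tau$. By (F1), we can thus choose $c_0>0$ and an integer $K_0\ge1$ such that $R_0:=c_0d_Y^{K_0}$ is $1$-Lipschitz on $M$, $R_0\le d_Y/2$, and $y\mapsto \Pi_y$ is $R_0(x)^{-1}$-Lipschitz on $M\cap B(x,R_0(x))$ for each $x\in M$. We define on $M$
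$$\delta_k:=d(\cdot,X^{k-1})\quad(1\le k<m),\qquad\delta_m:=\min\big(\delta_{m-1},\max(d(\cdot,X^{m-1}),R_0)\big).$$
These functions are definable, $1$-Lipschitz, and satisfy
\begin{equation}\label{delta}
1\ge\delta_1\ge\dots\ge\delta_m,\qquad d(\cdot,X^{m-1})\le\delta_m\le d_Y .
\end{equation}
They are positive on $M':=M\setminus X^{m-2}$, which is connected. For $0<r\le1$, set
$$\lambda_k(x,r):=\min(r,\delta_k(x)),\qquad V(x,r):=\lambda_1(x,r)\cdots\lambda_m(x,r).$$
We first show that $M$ contains at each $x\in M'$ a curved box with sides $\lambda_k(x,r)$, and that this box can be carried along any arc.

Call {\bf admissible} a Lipschitz vector field $v$ on $\R^n$ which is tangent to $M$ at the points of $M$, and to the strata at the points of $Y$. Its flow $e^{tv}$ preserves $M$. Indeed, by uniqueness, an integral curve can leave $M$, or a stratum of $Y$, only through its frontier. Hence the sets $Y\cap X^k$ are invariant, by induction on $k$, and then so is $M$.

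\begin{lem}\label{lem_field}
There is $C_0$ such that for all $x\in M'$, $1\le k\le m$, $0<\lambda\le\delta_k(x)$, and every vector subspace $F\subset\R^n$ with $\dim F<k$, there is an admissible field $v$ satisfying
\begin{equation}\label{frame}
\Lip v\le C_0,\qquad\sup|v|\le C_0\lambda,\qquad d(v(x),F)\ge\lambda .
\end{equation}
\end{lem}
\begin{proof}
It suffices to find an admissible $w$ with $\Lip w\lesssim1$, $|w(x)|\lesssim\lambda$, and $d(w(x),F)\gtrsim\lambda$, since we can then take $v(z):=C(1-|z-x|/\lambda)_+w(z)$. By Kirszbraun's theorem, it is enough to define $w$ on $X$. We argue by decreasing induction on $k$. There are three cases.

Suppose that $d(x,X^k)\le\lambda/4A$ and $d(x,X^{k-1})\ge\lambda$. A point $q\in X^k$ closest to $x$ satisfies $d(q,X^{k-1})\ge\lambda/2$. Its stratum has dimension $k$, hence a unit tangent vector $e$ at $q$ orthogonal to $F$. Theorem \ref{strat} gives a $2A$-Lipschitz field with $w(q)=\lambda e$, and $|w(x)-\lambda e|\le\lambda/2$.

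If $d(x,X^k)>\lambda/4A$ then $k<m$ and $\delta_{k+1}(x)\ge\lambda/4A$. We apply the induction hypothesis to $k+1$ and $\lambda/4A$.

If $d(x,X^{k-1})<\lambda$ then $k=m$ and $\lambda\le R_0(x)$. Take a unit vector $e\in T_xM$ orthogonal to $F$. The field equal to $(\lambda-|y-x|)_+\Pi_ye$ at $y\in M$, and to $0$ on $Y$, is $2$-Lipschitz.
\end{proof}

\begin{dfn}
A {\bf frame} at $(x,r)\in M'\times(0,1]$ is a tuple of admissible fields $(v_1,\dots,v_m)$ such that each $v_k$ satisfies (\ref{frame}) with $\lambda=\lambda_k(x,r)$ and $F=\mathrm{span}(v_1(x),\dots,v_{k-1}(x))$. We speak of a {\bf weak frame} if the last two bounds in (\ref{frame}) are replaced with $2C_0\lambda$ and $\lambda/4$. The {\bf box} of a weak frame is the mapping
$$\varphi:[0,1]^m\to M,\qquad\varphi(y):=e^{\ep y_1v_1}\circ\dots\circ e^{\ep y_mv_m}(x),$$
where $\ep>0$ is fixed once for all by the next lemma.
\end{dfn}

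By Lemma \ref{lem_field}, there is a frame at every $(x,r)$.

\begin{lem}\label{lem_box}
If $\ep$ is small enough, the box of every weak frame at $(x,r)$ satisfies $\Lip\varphi\lesssim r$ and $\varphi_*\Leb\lesssim V(x,r)^{-1}\Ha^m$.
\end{lem}
\begin{proof}
Write $\lambda_k=\lambda_k(x,r)$. As $\lambda_k\ge\dots\ge\lambda_m$, the point $e^{\ep y_kv_k}\circ\dots\circ e^{\ep y_mv_m}(x)$ is at distance $O(\ep\lambda_k)$ from $x$, so that the value of $v_k$ there is $v_k(x)+O(\ep\lambda_k)$. The composition of the first $k-1$ flows differs from the identity by an $O(\ep)$-Lipschitz mapping. Changing one coordinate at a time, we obtain
$$\varphi(y)-\varphi(y')=\ep\sum_k(y_k-y_k')v_k(x)+O\Big(\ep^2\sum_k\lambda_k|y_k-y_k'|\Big).$$
The vectors $v_k(x)/\lambda_k$ are bounded and their Gram determinant is at least $16^{-m}$. For small $\ep$ we thus have $|\varphi(y)-\varphi(y')|\sim\sum\lambda_k|y_k-y'_k|$, which yields both assertions.
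\end{proof}

\begin{lem}\label{lem_move}
Let $\gamma:[0,L]\to M'$ and $r:[0,L]\to(0,1]$ be $1$-Lipschitz, with $r\le L$, and let $\varphi$ be the box of a frame at $(\gamma(0),r(0))$. There is $\Phi:[0,1]^m\times[0,1]\to M$ such that $\Phi(\cdot,0)=\varphi$, $\Phi(\cdot,1)$ is the box of a frame at $(\gamma(L),r(L))$, and
$$\Lip\Phi\lesssim L,\qquad\Phi_*\Leb\lesssim\Big(\frac1L\int_0^L\frac{ds}{V(\gamma(s),r(s))}\Big)\Ha^m .$$
\end{lem}
\begin{proof}
We shall construct weak frames $(v_1^s,\dots,v_m^s)$ at $(\gamma(s),r(s))$, beginning with the given frame and ending with a frame, such that $\sup|v_k^s-v_k^{s'}|\lesssim|s-s'|$. If $\Phi(\cdot,t)$ is the box at $s=tL$, the lemma then follows from Lemma \ref{lem_box} and Gronwall's inequality.

The functions $\lambda_k(s):=\lambda_k(\gamma(s),r(s))$ are $1$-Lipschitz. Assume that $v_i^s$ has been constructed for $i<k$, and let $F(s)$ be the span of the vectors $v_i^s(\gamma(s))/\lambda_i(s)$, $i<k$. These vectors are bounded, uniformly independent, and their derivatives are $O(1/\lambda_i(s))$. Since $\lambda_i\ge\lambda_k$, the orthogonal projection $\Pi(s)$ onto $F(s)^\perp$ has derivative $O(1/\lambda_k(s))$.

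Given a small constant $\kappa>0$, choose $0=s_0<\dots<s_l=L$ with
$$\kappa\lambda_k(s_j)/4\le s_{j+1}-s_j\le\kappa\lambda_k(s_j).$$
To do so, make steps of length $\kappa\lambda_k(s_j)/2$ until $L-s_j\le\kappa\lambda_k(s_j)$, recalling that $L\ge\lambda_k(0)$. Let $w_0$ be the $k$-th field of the given frame. For $j\ge1$, let $w_j$ be given by Lemma \ref{lem_field} for $\gamma(s_j)$, $\lambda_k(s_j)$, and $F(s_j)$. Put $p_j:=\Pi(s_j)w_j(\gamma(s_j))$, so that $|p_j|\ge\lambda_k(s_j)$. Changing successively the signs of $w_1,\dots,w_l$, we may assume that $\langle p_j,p_{j+1}\rangle\ge0$ for all $j$.

On $[s_j,s_{j+1}]$, define $v_k^s$ by linear interpolation between $w_j$ and $w_{j+1}$. Then $\Pi(s)v_k^s(\gamma(s))$ differs by $O(\kappa\lambda_k(s))$ from a convex combination of $p_j$ and $p_{j+1}$, which has norm at least $\min(|p_j|,|p_{j+1}|)/\sqrt2$. For small $\kappa$, the inequalities required of a weak frame hence hold for $v^s_k$. Finally, $\sup|\pa_sv_k^s|\lesssim1/\kappa$.
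\end{proof}

We now cut $M'$ into pieces that are not larger than the boxes. In what follows, $\rho$ is always a power of $1/2$.

\begin{dfn}
The {\bf type} of $x\in M'$ is the tuple of integers $0\le i_1\le\dots\le i_m$ defined by $2^{-i_k-1}<\delta_k(x)\le2^{-i_k}$. A {\bf $\rho$-piece} is a connected component of the set of points of $M'$ of a given type that lie in a given half-open dyadic cube of side $\rho$. Given $a>m$, we say that a $\rho$-piece $P$ is {\bf heavy} if $|P|\ge\rho^a$, and {\bf light} otherwise.
\end{dfn}

The $\rho$-pieces form a partition of $M'$, which is refined when $\rho$ decreases. By (F2), two points of a $\rho$-piece can be joined in it by an arc of length $\lesssim\rho$.

\begin{lem}\label{lem_count}
For every $\rho$-piece $P$ and $x\in P$ we have $|P|\lesssim V(x,\rho)$. Moreover, given $\eta\in(0,1)$, we have for every ball $B$ of radius $R\ge\rho$:
\begin{enumerate}[(i)]
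\item $\int_{B\cap M'}V(\cdot,\rho)^{\eta-1}\lesssim(R/\rho)^m$;
\item the light $\rho$-pieces that meet $B$ have total volume $\lesssim(R/\rho)^m\rho^{a-a\eta}$;
\item the number of heavy $\rho$-pieces that meet $B$ is $\lesssim(R/\rho)^m\rho^{-a\eta}$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $r_0:=\rho$ and $r_k:=\min(\rho,2^{-i_k})$, where $(i_k)$ is the type of $P$. If $r_{k+1}<r_k$ then $P$ lies within distance $r_{k+1}$ of $X^k$. By (F3), the part of $P$ in a ball of radius $r_k$ is therefore always covered by $C(r_k/r_{k+1})^k$ balls of radius $r_{k+1}$. With (\ref{vol}), this gives
$$|P|\lesssim r_m^m\prod_{k=0}^{m-1}(r_k/r_{k+1})^k=r_1\cdots r_m\sim V(x,\rho).$$
Denote $r_1\cdots r_m$ by $V_P$, and note that $V_P\le2^{-i_m}$. There are at most $(i+1)^{m-1}$ types with $i_m=i$, and by (F2) a cube contains a bounded number of pieces of each type. As $B\cap M$ meets $\lesssim(R/\rho)^m$ cubes, we get
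$$\sum_{P\cap B\ne\emptyset}|P|^\eta\lesssim\sum_{P\cap B\ne\emptyset}V_P^\eta\lesssim(R/\rho)^m\sum_{i\ge0}(i+1)^{m-1}2^{-i\eta}\lesssim(R/\rho)^m .$$
The three estimates follow.
\end{proof}

In view of Lemma \ref{lem_move}, the cost of an arc is the integral of $1/V$ along it. We shall need to join the pieces that are almost heavy to heavy ones by arcs of low cost.

\begin{dfn}\label{dfn_good}
An exponent $a>m$ is {\bf good} if the following holds for every sufficiently small $\beta>0$. For $\rho$ small enough, each $\rho$-piece $P$ with $|P|\ge\rho^{a(1+2\beta)}$ can be joined to a heavy $\rho$-piece by an arc $\gamma$ in $M'$ such that
\begin{equation}\label{link}
\mathrm{length}(\gamma)\lesssim\rho,\qquad\int_\gamma\frac{ds}{V(\cdot,\rho)}\lesssim\rho^{1-a-\beta}.
\end{equation}
\end{dfn}

\begin{lem}\label{lem_large}
Every sufficiently large $a$ is good.
\end{lem}
\begin{proof}
Let $W:=V(\cdot,1)$, so that $\rho^mW\le V(\cdot,\rho)\le W\le\delta_m$. We claim that there is $\alpha\in(0,1)$ such that, for small $t>0$, every point of $\{W=t\}$ can be joined to $\{W=2t\}$ by an arc in $\{W\ge t\}$ of length at most $t^\alpha$.

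We may assume that $W$ takes all small positive values. For $x\in M'$, let $\omega(x)$ be the infimum of the numbers $R<1$ such that the component of $x$ in $\{W\ge W(x)\}\cap B(x,R)$ meets $\{W=2W(x)\}$, with $\omega(x)=1$ if there is none. This function is definable by (F2). If $\sup_{\{W=t\}}\omega$ did not tend to $0$ with $t$, there would be a continuous definable curve $x(t)$, with $W(x(t))=t$, on which $\omega$ is bounded away from zero. This is impossible: $x(t)$ has a limit at $0$, so the diameter of $x([t,2t])$ tends to $0$. The claim now follows from (F1) and (F2).

Let $a>2m/\alpha$, let $P$ be as in Definition \ref{dfn_good}, and take $x\in P$. By Lemma \ref{lem_count}, $W(x)\gtrsim\rho^{a(1+2\beta)}$. Starting from $x$, apply the claim repeatedly until a point $z$ with $W(z)\ge\rho^{1/\alpha}$ is reached. Summing geometric series, we see that the resulting arc has length $\lesssim\rho$, and that along it
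$$\int\frac{ds}{V(\cdot,\rho)}\lesssim\rho^{-m}W(x)^{\alpha-1}\lesssim\rho^{-m-a(1+2\beta)(1-\alpha)}\le\rho^{1-a}$$
for small $\beta$, because $a\alpha>m+1$.

Let $\varphi$ be the box of a frame at $(z,r)$, where $r:=c\rho^{1/\alpha}$. If the constant $c$ is small, the image of $\varphi$ lies in $B(z,\rho)\cap\{\delta_m\ge r\}$. By Lemma \ref{lem_box} it has volume $\gtrsim\rho^{m/\alpha}$, while the light pieces that meet $B(z,\rho)$ have total volume $\lesssim\rho^{a/2}$. It therefore meets a heavy piece if $\rho$ is small. We reach this piece from $z$ along the image of a segment, which adds $O(r)$ to the length and $O(r^{1-m})=O(\rho^{1-a})$ to the integral.
\end{proof}

The next lemma is responsible for the sharp dimension. It uses the classical device of taking as a test function the distance for a conformal metric.

\begin{lem}\label{lem_sob}
If $(S_s)$ holds then every $a>s$ is good.
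\end{lem}
\begin{proof}
Since $a(1-1/s)<a-1$, every small $\beta\in(0,1/4)$ satisfies
\begin{equation}\label{beta}
a(1+2\beta)(1-1/s)<a-a\beta-1 .
\end{equation}
Let $\eta\in(0,\beta]$, to be chosen at the end independently of $\rho$, and let $P$ be as in Definition \ref{dfn_good}. We write $V$ for $V(\cdot,\rho)$.

{\em Step 1: a first arc.} Let $g:=\rho^{-1}+\rho^{a-1}V^{\eta-1}$, and set
$$u(x):=\Big(1-\inf_\gamma\int_\gamma g\,ds\Big)_+,$$
where $\gamma$ ranges over the rectifiable arcs in $M'$ from $P$ to $x$. This function is locally Lipschitz on $M'$, equals $1$ on $P$, vanishes outside the $\rho$-neighborhood of $P$, and $|\nabla u|\le g\,1_{\{u>0\}}$ almost everywhere. Suppose that it vanishes on all the heavy pieces. By (i) and (ii) of Lemma \ref{lem_count}, $\int|\nabla u|\lesssim\rho^{a-a\eta-1}$. As $X^{m-2}$ is closed and $\Ha^{m-1}$-negligible, $u\in W^{1,1}(M)$. Its support has small volume, so $(S_s)$ gives
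$$\rho^{a(1+2\beta)(1-1/s)}\le\|u\|_{s/(s-1)}\le2\|u-u_M\|_{s/(s-1)}\lesssim\rho^{a-a\eta-1}.$$
This contradicts (\ref{beta}) for small $\rho$. Consequently, there is an arc $\gamma$ from $P$ to a heavy piece with
\begin{equation}\label{first}
\mathrm{length}(\gamma)\le\rho,\qquad\int_\gamma V^{\eta-1}ds\le\rho^{1-a}.
\end{equation}
To remove $\eta$ from this estimate, we must keep $\gamma$ away from the zeros of $V$.

{\em Step 2: the arc does not approach $X^{m-2}$.} By Lemma \ref{lem_count}, $\delta_m\ge V\ge\rho^{2a}$ at both endpoints. Put $\tau:=\rho^{3a}$. If $\delta_{m-1}<\tau$ somewhere on $\gamma$, there is a subarc of length $\tau$ on which $\delta_{m-1}\le2\tau$, and thus $V\le4\tau^2$. Then $\int_\gamma V^{\eta-1}ds\ge\tau(4\tau^2)^{-3/4}\gtrsim\rho^{-3a/2}$, contradicting (\ref{first}). Hence $\delta_{m-1}\ge\tau$ on $\gamma$.

{\em Step 3: pushing the arc away from $Y$.} The set $S:=Y\setminus X^{m-2}$ is a union of $(m-1)$-dimensional strata, and is open in $X^{m-1}$. On a definable open neighborhood $U$ of $S$, the closest point $\pi(x)$ of $X^{m-1}$ is unique, belongs to $S$, and is a $\mathcal C^1$ function of $x$. Let $G$ be the set of points of $U\cap M$ at which the derivative of
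$$(\pi,d_Y):U\cap M\to S\times\R$$
is invertible, with both it and its inverse of norm less than $2$. By Whitney's conditions, this derivative becomes arbitrarily close to an isometry near any given point of $S$. By compactness,
$$\inf\{d_Y(x):x\in M\setminus G,\ \delta_{m-1}(x)\ge\tau/2\}$$
is therefore positive. By (F1), it exceeds $t:=\tau^K$ for small $\tau$, where $K\ge2$ depends only on $M$.

Let $x\in M$ satisfy $\delta_{m-1}(x)>3\tau/4$ and $d_Y(x)\le t$. Starting from $x$, lift the segment $\{\pi(x)\}\times[d_Y(x),t]$ through the local diffeomorphism $(\pi,d_Y)$. The lift has speed at most $2$, and so stays in the compact subset $\{\delta_{m-1}\ge\tau/2,\ d_Y(x)\le d_Y\le t\}$ of $G$. It thus exists up to its end $h(x)$, which depends continuously on $x$. As $(\pi,d_Y)(h(x))=(\pi(x),t)$, the mapping $h$ multiplies lengths by at most $4$. Since $|h(x)-x|\le2t$, it divides $\delta_1,\dots,\delta_{m-1}$ by at most $2$. By (\ref{delta}), $\delta_m(h(x))=t\ge\delta_m(x)$. Hence $V(h(x))\gtrsim V(x)$.

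Replace $\gamma$ with $h\circ\gamma$ wherever $d_Y\circ\gamma<t$. The endpoints do not move, and (\ref{first}) persists up to constant factors. On the new arc $\delta_{m-1}\ge\tau/2$ and $d_Y\ge t$, so that $\delta_m\ge\min(\tau/2,c_0t^{K_0})$. Thus $V\ge\rho^{K'}$ on it, where $K'\ge1$ depends only on $M$ and $a$. Taking $\eta:=\beta/K'$, we have $V^{-1}\le\rho^{-\beta}V^{\eta-1}$ along this arc, which yields (\ref{link}).
\end{proof}

\section{Lipschitz transport and Poincar\'e inequality}\label{sect_main}
Throughout this section, $\mu$ is a probability measure on $M$ whose density with respect to $\Ha^m$ is bounded away from zero and infinity.

\begin{dfn}
A {\bf Lipschitz transport of dimension $N$} onto $(M,\mu)$ is a Lipschitz mapping $T:(0,1)^N\to\overline M$ such that $T_*\Leb=\mu$ and $\Ha^{N-1}(T^{-1}(\pa M))=0$.
\end{dfn}

The last condition prevents $T$ from crossing a slit of $M$. It is needed in the following lemma.

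\begin{lem}\label{lem_pull}
If $T$ is a Lipschitz transport of dimension $N$ and $u\in W^{1,1}(M)$ then $u\circ T\in W^{1,1}((0,1)^N)$ and
$$|\nabla(u\circ T)|\le\Lip T\cdot|\nabla u|\circ T\quad\mbox{almost everywhere.}$$
In particular, $M$ satisfies $(S_N)$.
\end{lem}
\begin{proof}
Composition with $T$ is an isometry of $L^1(\mu)$ into $L^1(\Leb)$, so by density we may assume that $u$ is smooth. Then $u\circ T$ is locally Lipschitz, and satisfies the stated bound, on the open set $T^{-1}(M)$. This set contains almost every segment that crosses the open cube parallel to an axis. Hence $u\circ T$ is absolutely continuous on almost all of them, and belongs to $W^{1,1}$. Finally, $N\ge m\ge 2$ since $T$ is Lipschitz, and $(S_N)$ follows from the same inequality on the cube.
\end{proof}

The next proposition builds a transport out of a tree of homotopies. Given $\beta>0$, we call {\bf $\beta$-sequence} a sequence $1=\rho_{-1}=\rho_0>\rho_1>\cdots$ of powers of $1/2$ such that
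$$\rho_j^{1+2\beta}\le\rho_{j+1}\le\rho_j^{1+\beta}\qquad(j\ge1).$$
There is one for each sufficiently small $\rho_1$. Note that $\rho_{j-1}\le\rho_j^{1-2\beta}$ for $j\ge2$.

\begin{pro}\label{pro_tree}
Let $N>a>m$, with $N$ an integer, let $\beta>0$ be small enough in terms of these numbers, and let $(\rho_j)$ be a $\beta$-sequence. Consider a rooted tree with finite generations $\Tr_0,\Tr_1,\dots$, each node $P$ of which carries a Borel set $E_P\subset M$ and a mapping $\Phi_P:[0,1]^m\times[0,1]\to M$. Put $\varphi_P:=\Phi_P(\cdot,1)$. Assume that the set of the root has full measure, that $E_P$ is the disjoint union of the sets $E_Q$ of the children $Q$ of $P$, and that $\Phi_Q(\cdot,0)=\varphi_P$ for these children. Assume also that, with constants independent of $j$ and of $P\in\Tr_j$:
\begin{enumerate}[(i)]
\item $\mu(E_P)\gtrsim\rho_j^a$;
\item $\Lip\Phi_P+\diam(E_P\cup\mathrm{im}\,\Phi_P)\lesssim\rho_{j-1}$;
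\item $\sum_{P\in\Tr_j}\mu(E_P)\big((\Phi_P)_*\Leb+(\varphi_P)_*\Leb\big)\lesssim\rho_j^{-(2m+3)\beta}\mu$.
\end{enumerate}
Then there is a Lipschitz transport of dimension $N$ onto $(M,\mu)$.
\end{pro}
\begin{proof}
Fix $b\in(a/N,1)$. We require that $(2m+4)\beta<bN-a$ and $(2m+8)\beta<1-b$. All the cubes below are closed cubes of $\R^N$ with sides parallel to the axes.

{\em Step 1: coordinates on shells.} For a cube $R$, let $\xi_R:R\to[0,1]^N$ be the identification by translation and dilation. Let $\sigma$ be the normalized area of $\pa[0,1]^N$. The shell between two concentric cubes $R'\subset R$ is foliated by the boundaries of the intermediate concentric cubes $R''$. To $z\in\pa R''$ we give the coordinates
$$\xi:=\xi_{R''}(z),\qquad t:=\frac{\mathrm{vol}\,R-\mathrm{vol}\,R''}{\mathrm{vol}\,R-\mathrm{vol}\,R'} .$$
They send the normalized volume of the shell to $\sigma\otimes dt$. If $R$ has side $\ell$ and the shell occupies a proportion $\theta\le1/2$ of $R$, then $\Lip\xi\lesssim1/\ell$ and $\Lip t\lesssim1/(\theta\ell)$.

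As $N-1\ge m$, there is an $m\times N$ integer matrix $D$, any $N-1$ columns of which span $\R^m$ (a Vandermonde matrix, for instance). For real $k\ge1$, define
$$\psi_k:[0,1]^N\to[0,1]^m,\qquad\psi_k(\xi):=\big(2\,d((kD\xi)_i,\Z)\big)_{1\le i\le m}.$$
The measure $D_*\sigma$ has bounded density and compact support. Hence $(kD)_*\sigma$ has density $O(k^{-m})$ and is carried by $O(k^m)$ unit cubes, so that
\begin{equation}\label{spread}
(\psi_k)_*\sigma\lesssim\Leb\quad\mbox{uniformly in }k\ge1 .
\end{equation}
Moreover, if $k$ is an integer and a cube $R$ is divided into $k^N$ equal cubes, then
\begin{equation}\label{period}
\psi_k\circ\xi_R=\psi_1\circ\xi_{\tilde R}\quad\mbox{on each of these cubes }\tilde R.
\end{equation}

{\em Step 2: the masses.} Let $c,c'>0$ be small constants, and set $\theta_j:=c\rho_j^{(2m+4)\beta}$. Put $\ell_0:=1$ and, for $j\ge1$, let $\ell_j$ be the largest power of $1/2$ not exceeding $c'\rho_j^b$. The numbers $k_j:=\ell_j/\ell_{j+1}$ are integers. For $P\in\Tr_j$, define on $\pa[0,1]^N\times[0,1]$
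$$G_P(\xi,t):=\Phi_P\big(\psi_{1+(k_j-1)t}(\xi),t\big),$$
and set
$$\pi_P:=(G_P)_*(\sigma\otimes dt)+(\varphi_P\circ\psi_1)_*\sigma,\qquad e_P:=\theta_j\mu(E_P).$$
By (\ref{spread}) and (iii), $\sum_{P\in\Tr_j}e_P\pi_P\lesssim c\rho_j^\beta\mu$, with a constant independent of $c$ and $c'$. We choose $c$ so small that $\sum_j\theta_j\le1/20$ and
$$\mu_\infty:=\mu-\sum_Pe_P\pi_P\ge\mu/2 .$$
By (i) and the first condition on $\beta$, we can then choose $c'$ such that
\begin{equation}\label{small}
\ell_{j+1}^N\le\theta_j\mu(E_Q)/4\qquad\mbox{for all }j\ge0\mbox{ and }Q\in\Tr_{j+1}.
\end{equation}
Let $m_P:=\mu_\infty(E_P)+2\sum e_Q$, the sum being taken over $P$ and all its descendants. As $\pi_Q$ has mass $2$, this number equals $1$ for the root. Furthermore,
\begin{equation}\label{mass}
\mu(E_P)/2\le m_P\le2\mu(E_P),\qquad m_P=2e_P+\sum_{Q\text{ child of }P}m_Q .
\end{equation}

{\em Step 3: the cubes.} We construct, for each $P\in\Tr_j$, a finite family $\Rc_P$ of congruent cubes of total volume $m_P$. The cubes of one generation will have disjoint interiors, and the volume of each of them will lie between $\ell_j^N\prod_{i<j}(1-10\theta_i)\ge\ell_j^N/2$ and $\ell_j^N$. The root receives $[0,1]^N$.

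Suppose that $\Rc_P$ is constructed. In each $R\in\Rc_P$, take the concentric cube $R'$ of volume $(1-e_P/m_P)\,\mathrm{vol}\,R$, and note that $\theta_j/2\le e_P/m_P\le2\theta_j$. On the shell between $R'$ and $R$ we set
\begin{equation}\label{shell1}
T:=G_P(\xi,t).
\end{equation}
Divide each $R'$ into $k_j^N$ equal cubes. These small cubes have a common volume $\omega\le\ell_{j+1}^N$. By (\ref{mass}), their total volume is $(1+\zeta)\sum m_Q$, where $Q$ ranges over the children of $P$ and
$$\zeta:=\frac{e_P}{m_P-2e_P}\in[\theta_j/2,4\theta_j].$$
Distribute all the small cubes among the children, in such a way that the number $n_Q$ received by $Q$ differs from $(1+\zeta)m_Q/\omega$ by less than $1$. By (\ref{small}) and (\ref{mass}) we have $\omega\le\zeta m_Q$, so that
$$m_Q<n_Q\,\omega\le(1+8\theta_j)m_Q .$$
Shrink concentrically each cube received by $Q$ to the volume $m_Q/n_Q$. This gives the family $\Rc_Q$, whose cubes have the announced size since $(1-2\theta_j)/(1+8\theta_j)\ge1-10\theta_j$. On the shells freed by this shrinking we set
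\begin{equation}\label{shell2}
T:=\varphi_P(\psi_1(\xi)).
\end{equation}
The shells (\ref{shell1}) of $P$ have total volume $e_P$, and so do its shells (\ref{shell2}). Together, they are therefore sent exactly to the measure $e_P\pi_P$.

{\em Step 4: passing to the limit.} Let $T_j:[0,1]^N\to M$ be equal to $T$ on the shells of the nodes of generation less than $j$, and to $\Phi_P(\psi_1\circ\xi_R,0)$ on each $R\in\Rc_P$, $P\in\Tr_j$. These formulas agree on common boundaries, by (\ref{period}) and because $\Phi_Q(\cdot,0)=\varphi_P$ when $Q$ is a child of $P$. By (ii) and Step 1, each formula attached to a node of generation $i$ has Lipschitz constant at most a constant times
\begin{equation}\label{lip}
\frac{\rho_{i-1}k_i}{\theta_i\ell_i}=\frac{\rho_{i-1}}{\theta_i\ell_{i+1}}\lesssim\rho_i^{1-b-(2m+8)\beta},
\end{equation}
which tends to $0$. The thickness of the shells (\ref{shell2}) plays no role here, as $t$ does not appear in that formula. Since the unit cube is convex, the $T_j$ are uniformly Lipschitz. For $i>j$, the mappings $T_i$ and $T_j$ agree outside the interiors of the cubes of generation $j$, so $|T_i-T_j|\lesssim\ell_j$. They hence converge to a Lipschitz mapping $T:[0,1]^N\to\overline M$. By (ii), $T$ sends the cubes of $\Rc_P$, $P\in\Tr_j$, within distance $O(\rho_{j-1})$ of $E_P$.

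For every $j$ we have
$$T_*\Leb=\sum_{i<j}\sum_{P\in\Tr_i}e_P\pi_P+\sum_{P\in\Tr_j}T_*\big(\Leb_{|\bigcup\Rc_P}\big).$$
In the last sum, the term of index $P$ has mass $m_P$ and is carried by a neighborhood of $E_P$ of diameter $O(\rho_{j-1})$. As $\sum_{P\in\Tr_j}|m_P-\mu_\infty(E_P)|=2\sum_{i\ge j}\theta_i$ tends to $0$, this sum converges weakly to $\mu_\infty$. Thus $T_*\Leb=\mu$.

Finally, the shells are sent into $M$. For each $j$, the set $T^{-1}(\pa M)$ is therefore covered by the cubes of those $P\in\Tr_j$ for which $E_P$ lies within distance $O(\rho_{j-1})$ of $\pa M$. By (\ref{vol}) and (\ref{mass}), these cubes have total volume $\lesssim\rho_{j-1}$. The sum of the $(N-1)$-th powers of their sides is then $\lesssim\rho_{j-1}/\ell_j$, which tends to $0$ by (\ref{lip}).
\end{proof}

We come to the main theorem.

\begin{thm}\label{main}
Let $M\subset\R^n$ be a bounded connected subanalytic manifold of dimension $m\ge2$, and let $\mu$ be a probability measure on $M$ with density bounded away from zero and infinity. Then $\nu(M)$ is finite, and there is a Lipschitz transport of dimension $N$ onto $(M,\mu)$ for every integer $N>\nu(M)$. There is none if $N<\nu(M)$.
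\end{thm}
\begin{proof}
The last assertion follows from Lemma \ref{lem_pull}. For the others, it suffices to construct a transport of dimension $N$ whenever some $a<N$ is good. Indeed, Lemmas \ref{lem_large} and \ref{lem_pull} then show that $\nu(M)<\infty$, and Lemma \ref{lem_sob} provides a good $a<N$ for every $N>\nu(M)$.

Fix $\beta\in(0,1)$ small enough for Definition \ref{dfn_good} and Proposition \ref{pro_tree}, and a $\beta$-sequence with $\rho_1$ small. We use Lemma \ref{lem_count} with $a\eta=\beta\min(1,\frac{a-m}4)$.

{\em The tree.} For $j\ge1$, let $\Tr_j$ be the finite set of heavy $\rho_j$-pieces, and choose a point $x_P$ in each of them. We add a root, with an arbitrary point of $M'$, as the parent of all the elements of $\Tr_1$.

Let $P\in\Tr_j$ with $j\ge2$, put $\rho:=\rho_{j-1}$, and let $\hat P$ be the $\rho$-piece that contains $P$. If $\hat P$ is heavy, we take it as the parent $P'$ of $P$. Otherwise $\rho^{a(1+2\beta)}\le|P|\le|\hat P|<\rho^a$, and we take as $P'$ a heavy piece joined to $\hat P$ by an arc satisfying (\ref{link}). In both cases there is an arc $\gamma_P$ in $M'$ from $x_{P'}$ to $x_P$ with
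\begin{equation}\label{edge}
\mathrm{length}(\gamma_P)\lesssim\rho,\qquad\int_{\gamma_P}\frac{ds}{V(\cdot,\rho)}\lesssim\frac{\rho^{1-\beta}}{|P|}.
\end{equation}
In the first case we join the two points inside $\hat P$. In the second, we complete the given arc by arcs inside $P'$ and $\hat P$. On both of these pieces $V(\cdot,\rho)\gtrsim|P|$, by Lemma \ref{lem_count}.

{\em The sets.} Let $\Lambda_i$ be the union of the light $\rho_i$-pieces. By Lemma \ref{lem_count}, $|\Lambda_i|\lesssim\rho_i^{a-m-a\eta}$, which is summable. For almost every $x$, the $\rho_i$-piece of $x$ is thus heavy for all large $i$, and these pieces determine an infinite branch of the tree. Let $E_P$ be the set of such points whose branch passes through $P$. For $P\in\Tr_j$, $j\ge1$, the definition of the parents and (\ref{edge}) give
$$P\setminus\bigcup_{i>j}\Lambda_i\ \subset\ E_P\ \subset\ B(x_P,C\rho_j)\cap\Big(P\cup\bigcup_{i\ge j}\Lambda_i\Big).$$
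The part of $\Lambda_j$ in this ball has volume $\lesssim\rho_j^{a-\beta}$. For $i>j$, we have $\rho_i/\rho_j\le\rho_i^{\beta/2}$, so that
$$|\Lambda_i\cap B(x_P,C\rho_j)|\lesssim\rho_j^a(\rho_i/\rho_j)^{a-m}\rho_i^{-a\eta}\le\rho_j^a\,\rho_i^{\beta(a-m)/4}.$$
The constants do not depend on $\rho_1$. If $\rho_1$ is small enough, the sum of these volumes over $i>j$ is at most $\rho_j^a/2$. We fix such a $\rho_1$, on which the constants may depend from now on. As $|P|\ge\rho_j^a$, we get
\begin{equation}\label{EP}
|P|/2\le|E_P|\lesssim\rho_j^{-\beta}|P|.
\end{equation}
In particular, condition (i) of Proposition \ref{pro_tree} holds.

{\em The homotopies.} We define $\Phi_P$ by induction on the generation $j$, in such a way that $\varphi_P$ is the box of a frame at $(x_P,\rho_j)$. For the root, we take a box independent of the last variable. For $P\in\Tr_1$, let $\gamma_P$ be any rectifiable arc in $M'$ from the point of the root to $x_P$.

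Given $P\in\Tr_j$, $j\ge1$, run along $\gamma_P$ at unit speed with $r=\rho_{j-1}$. Then stay at $x_P$ during the time $\rho_{j-1}$, while $r$ decreases linearly to $\rho_j$. The total time $L$ satisfies $\rho_{j-1}\le L\lesssim\rho_{j-1}$. Let $\Phi_P$ be provided by Lemma \ref{lem_move}, starting from the box of the parent. Condition (ii) is then satisfied.

During the second stage $V(x_P,r)\ge V(x_P,\rho_j)\gtrsim|P|$. By (\ref{edge}) and Lemmas \ref{lem_box} and \ref{lem_move}, for $j\ge2$ the densities of $(\Phi_P)_*\Leb$ and $(\varphi_P)_*\Leb$ are therefore $\lesssim\rho_j^{-\beta}/|P|$. By (\ref{EP}), each term of the sum in (iii) has density $\lesssim\rho_j^{-2\beta}$. It is carried by $B(x_P,C\rho_{j-1})$. By Lemma \ref{lem_count}, the number of these balls that contain a given point is
$$\lesssim(\rho_{j-1}/\rho_j)^m\rho_j^{-\beta}\le\rho_j^{-(2m+1)\beta}.$$
This proves (iii) for $j\ge2$. For $j\le1$, the sum consists of finitely many measures of bounded density. Proposition \ref{pro_tree} now applies.
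\end{proof}

Taking $\Psi(t)=t^p$ in the next corollary, we recover (\ref{poinc}) with a constant independent of $p$.

\begin{cor}\label{cor_poinc}
There is a constant $C$, depending only on $M$, such that for every nondecreasing convex function $\Psi:[0,\infty)\to[0,\infty)$ and every $u\in W^{1,1}(M)$
$$\int_M\Psi(|u-u_M|)\le\int_M\Psi(C|\nabla u|).$$
\end{cor}
\begin{proof}
Let $T$ be a transport of dimension $N$ onto the normalized volume, and $v:=u\circ T$. If $A_i$ denotes integration in the $i$-th variable then $|v-A_iv|\le A_i|\pa_iv|$, whence $|v-u_M|\le\sum_{i=1}^NA_1\cdots A_i|\pa_iv|$. Jensen's inequality and Lemma \ref{lem_pull} give the result with $C=N\Lip T$.
\end{proof}

From now on $\mu$ is the normalized volume, and $N(M)$ denotes the least dimension of a Lipschitz transport onto $(M,\mu)$. Let $\Per(E)$ be the perimeter of $E$ in $M$, that is, the infimum of $\liminf\int|\nabla u_i|\,d\mu$ over the sequences of smooth functions $u_i:M\to[0,1]$ that tend to $1_E$ in $L^1$. Recall that, by the coarea formula \cite{maz}, $(S_s)$ is equivalent to
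\begin{equation}\label{isop}
\mu(E)^{1-1/s}\lesssim\Per(E)\qquad\mbox{whenever }\mu(E)\le1/2 .
\end{equation}
Although $N(M)$ is an integer, Lipschitz transports determine $\nu(M)$ exactly.

\begin{cor}
For every $k\ge1$ we have $k\nu(M)\le N(M^k)\le k\nu(M)+1$. In particular, $N(M^k)/k$ tends to $\nu(M)$.
\end{cor}
\begin{proof}
By Theorem \ref{main}, it suffices to check that $\nu(M^k)=k\nu(M)$, which is a standard tensorization argument. Since $\Per(E^k)\le k\mu(E)^{k-1}\Per(E)$, (\ref{isop}) shows that $(S_{ks})$ on $M^k$ implies $(S_s)$ on $M$.

Conversely, put $\Ent u:=\int u\log(u/\|u\|_1)$ for $u\ge0$, all the integrals being normalized. By Jensen's inequality, $(S_s)$ implies
$$\Ent u\le s\|u\|_1\log\big(1+C\|\nabla u\|_1/\|u\|_1\big).$$
Entropy is subadditive on products and $(x,y)\mapsto x\log(1+Cy/x)$ is concave, so the same inequality holds on $M^k$ with $ks$ in place of $s$. Letting $u$ tend to $1_E$, we get $\mu^{\otimes k}(E)^{-1/(ks)}\le1+C\Per(E)/\mu^{\otimes k}(E)$. This gives (\ref{isop}) on $M^k$ for the exponent $ks$.
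\end{proof}

The next two examples show that, when $\nu(M)$ is an integer, $N(M)$ can take both of the values that Theorem \ref{main} allows.

\begin{exa}\label{exa_cusp}
Let $M:=\{0<x<1,\ 0<y<x^k\}$, where $k\ge2$ is an integer. Testing (\ref{isop}) on the sets $\{x<t\}$ gives $\nu(M)\ge k+1$. Define on $(0,1)^{k+1}$
$$T(\xi):=\big(\max_i\xi_i,\ (\max_i\xi_i-\min_i\xi_i)^k\big).$$
The first component has density $(k+1)x^k$. Conditionally on its value $x$, the second one is uniformly distributed on $(0,x^k)$. The set $T^{-1}(\pa M)$ is the diagonal, which is $\Ha^k$-negligible. Hence $N(M)=\nu(M)=k+1$.
\end{exa}

\begin{exa}\label{exa_log}
Let $h(x,y):=x^6/(y+x^3)$, and let $M\subset\R^3$ be the union of
$$B:=\{0<x<1,\ x^2<y<2,\ 0<z<1\}$$
and
$$F:=\{0<x<1,\ 0<y<2x^2,\ 0<z<h(x,y)\}.$$
We claim that $\nu(M)=4$ and $N(M)=5$.

For small $t$, put $L:=\log(1/t)$ and $E:=F\cap\{t<x<t+t^2L,\ y<x^2\}$. Then $|E|\sim t^8L^2$ and $\Per(E)\sim t^6L$. Thus $(S_4)$ fails, and $N(M)\ge5$ by Lemma \ref{lem_pull}.

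It remains to prove (\ref{isop}) for $s>4$. By Corollary \ref{cor_poinc}, we may assume that $|E|$ is small. Put $\rho:=K|E|^{1/4}$, with $K$ a large constant. It is enough to show that
\begin{equation}\label{log}
|E|\lesssim\rho\log(1/\rho)\,(\Per(E)+|E|),
\end{equation}
since this yields $\Per(E)\gtrsim|E|^{3/4}/\log(1/|E|)$. We estimate three parts of $E$. First, $B$ is convex, so $|E\cap B|\lesssim|E|^{1/3}\Per(E)\lesssim\rho\Per(E)$. For the other two parts, note that on $F$ we have $|\nabla h|\lesssim1$ and $x^4/3\le h\le y+x^3$.

Fix $x$, and let $M_x$ be the corresponding slice of $M$. For smooth $u$, let $f(y)$ be the mean of $|u(x,y,\cdot)|$ on $(0,h)$. Then $|f'(y)|\lesssim x^{-4}\int_0^h|\nabla u|\,dz$. Integrating along the segments $x^2<y<2$, we also find that $f(x^2)\lesssim x^{-4}\int_{M_x}(|u|+|\nabla u|)$. The latter bound thus holds for $f(y)$ for every $y\le x^2$. As $\int_0^{x^2}h\,dy=x^6\log(1+1/x)$, we obtain
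$$\int_{M_x\cap\{y\le x^2\}}|u|\lesssim x^2\log(1+1/x)\int_{M_x}(|u|+|\nabla u|).$$
Integrating over $x^2\le\rho$ and letting $u$ tend to $1_E$, we bound the volume of $(E\setminus B)\cap\{x^2\le\rho\}$ by the right-hand side of (\ref{log}).

Finally, cut $(M\setminus B)\cap\{x^2>\rho\}$ by subdividing successively the variables $x$, $y$, and $z/h$. Up to a negligible set, it is covered in this way by disjoint subsets of $F$ that are uniformly bi-Lipschitz equivalent to rectangular boxes with sides $\rho$, $\min(\rho,y+x^3)$, and $\min(\rho,h)$. The volume of such a box is $\rho^2\min(\rho,h)\ge\rho^4/3$ if $y+x^3\ge\rho$, and $\rho x^6\ge\rho^4$ otherwise. For large $K$, the set $E$ therefore fills at most half of each of these subsets. Poincar\'e inequality on the boxes then bounds the volume of the remaining part of $E$ by $C\rho\Per(E)$. This proves (\ref{log}).
\end{exa}

We end by showing that, outside the subanalytic category, even the strongest of the inequalities $(S_s)$ does not provide a transport.

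\begin{exa}\label{exa_fence}
For $i\ge2$, put $\ep_i:=2^{-i^2}$. Let $\Omega$ be the square $(0,1)^2$ deprived of the closed discs of radius $\ep_i/8$ centered at the points $(2^{-i},(l+\frac12)\ep_i)$, $0\le l<1/\ep_i$. The doubled discs are disjoint and contained in the square. Extending functions from each annulus to its hole, which multiplies the $L^1$ norm of the gradient by a constant independent of the radius, we see that $\Omega$ inherits $(S_2)$ from the square.

Suppose that a Lipschitz mapping $T=(T_1,T_2):[0,1]^N\to\overline\Omega$ sends $\Leb$ to the normalized area. It is onto, so there are points $p$ and $q$ with $T_1(p)=0$ and $T_1(q)=1$. The closed set $\{T_1=2^{-i}\}$ separates them. As the cube is unicoherent, so does one of its connected components $K$. The set $T(K)$ is connected and contained in $\overline\Omega\cap\{x=2^{-i}\}$, and hence has diameter at most $\ep_i$. The $\ep_i$-neighborhood of $K$ is thus sent into a disc of radius $O(\ep_i)$, and has volume $\lesssim\ep_i^2$.

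Let $v$ be equal to $\min(1,d(\cdot,K)/\ep_i)$ on the component of $p$ in the complement of $K$, and to $0$ elsewhere. Then $\|\nabla v\|_1\lesssim\ep_i$. For large $i$, we have $v=1$ within distance $c2^{-i}$ of $p$, and $v=0$ within distance $c2^{-i}$ of $q$, where $c>0$ does not depend on $i$. Poincar\'e inequality on the cube gives $2^{-iN}\lesssim2^{-i^2}$, which is false for large $i$. There is therefore no such mapping, whatever $N$ is.
\end{exa}

\begin{thebibliography}{99}
\bibitem{bm} E. Bierstone, P. Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988), 5--42.
\bibitem{bh} S. Bobkov, C. Houdr\'e, Isoperimetric constants for product probability measures, Ann. Probab. 25 (1997), 184--205.
\bibitem{bos} L. Bos, P. Milman, Sobolev--Gagliardo--Nirenberg and Markov type inequalities on subanalytic domains, Geom. Funct. Anal. 5 (1995), 853--923.
\bibitem{caf} L. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, Comm. Math. Phys. 214 (2000), 547--563.
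\bibitem{dm} L. van den Dries, C. Miller, Geometric categories and o-minimal structures, Duke Math. J. 84 (1996), 497--540.
\bibitem{fms} M. Fathi, D. Mikulincer, Y. Shenfeld, Transportation onto log-Lipschitz perturbations, arXiv:2305.03786.
\bibitem{ht} P. Haj\l asz, J. Tyson, Sobolev Peano cubes, Michigan Math. J. 56 (2008), 687--702.
\bibitem{kau} R. Kaufman, A singular map of a cube onto a square, J. Differential Geom. 14 (1979), 593--594.
\bibitem{maz} V. Maz'ya, Sobolev spaces with applications to elliptic partial differential equations, Springer, 2011.
\bibitem{mos} T. Mostowski, Lipschitz equisingularity, Dissertationes Math. 243 (1985).
\bibitem{nv} N. Nguyen, G. Valette, Lipschitz stratifications in o-minimal structures, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 399--421.
\bibitem{p1} A. Parusi\'nski, Lipschitz properties of semi-analytic sets, Ann. Inst. Fourier 38 (1988), 189--213.
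\bibitem{p2} A. Parusi\'nski, Lipschitz stratification of subanalytic sets, Ann. Sci. \'Ec. Norm. Sup\'er. 27 (1994), 661--696.
\bibitem{vv} A. Valette, G. Valette, Poincar\'e inequality on subanalytic sets, J. Geom. Anal. 31 (2021); arXiv:2010.11529.
\bibitem{vv2} A. Valette, G. Valette, Uniform Poincar\'e inequality in o-minimal structures, arXiv:2111.05019.
\bibitem{v1} G. Valette, On Sobolev spaces of bounded subanalytic manifolds, arXiv:2111.12338.
\bibitem{v2} G. Valette, Sobolev embedding theorem and subanalytic measures, arXiv:2604.22941.
\bibitem{ver} J.-L. Verdier, Stratifications de Whitney et th\'eor\`eme de Bertini--Sard, Invent. Math. 36 (1976), 295--312.
\bibitem{yc} Y. Yomdin, G. Comte, Tame geometry with application in smooth analysis, Lecture Notes in Math. 1834, Springer, 2004.
\end{thebibliography}

\end{document}
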